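\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Loop}{\mathcal{L}U_qsl_2}
\newcommand{\te}{\mathsf{e}}
\newcommand{\tf}{\mathsf{f}}
\newcommand{\tk}{\mathsf{k}}
\newcommand{\Kr}{\mathbf{K}^{\{r\}}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title[A short proof of the FRT presentation of $O_q$]{A short proof of the FRT presentation\\ of the $q$-Onsager comodule algebra}
\author{Claude}
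\date{Autonomous unpublished manuscript}

\begin{abstract}
Baseilhac and Gainutdinov have shown that the $q$-Onsager algebra $O_q$, together with its coaction and counit, is described by one K-operator whose Gauss coordinates are generating functions of root vectors. We give a short proof of their theorem, for all values of the parameters and all $q$ not a root of unity. The first order of the reflection equation already contains the $q$-Dolan--Grady relations and the recursions that define the root vectors. Hence a normalized solution over any algebra is determined by two of its coefficients. The presentation, the coaction and the counit all follow from this fact and Sklyanin's dressing. The proof uses no PBW basis of $O_q$, no commutation relations between its root vectors beyond their definition, and no central extension.
\end{abstract}

\maketitle

{\small MSC: 81R50; 17B37.}

{\small {\bf Keywords}: $q$-Onsager algebra; reflection equation; FRT presentation; root vectors}

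\section{Introduction}

\subsection{Background}
The $q$-Onsager algebra $O_q$ has two generators $W_0,W_1$ and two relations. It is a comodule algebra over the quantum loop algebra $\Loop$ \cite{BB10}, and Baseilhac and Kolb \cite{BK20} constructed real and imaginary root vectors in it. Recently, Baseilhac and Gainutdinov assembled these root vectors into a $2\times2$ matrix $\Kr(u)$ and proved an FRT type presentation \cite[Thm.\,4.13]{BG26}. The reflection equation for $\Kr(u)$ gives defining relations of $O_q$, the coaction dresses $\Kr(u)$ by Ding--Frenkel L-operators, and the counit turns it into the general scalar K-matrix.

Their proof passes through the alternating central extension $\mathcal A_q$. It starts from the R-matrix presentation of $\mathcal A_q$ \cite{BS10}. It descends to $O_q$ by Terwilliger's theorem that $\mathcal A_q$ is the tensor product of $O_q$ and a polynomial algebra, which rests on a PBW basis \cite{Ter21a}. It then changes generators by the correspondence between alternating generators and root vectors \cite{Ter21b}, a work that builds on the commutation relations of \cite{BK20,LW21}. The coaction and the counit are inherited from those of $\mathcal A_q$ \cite{LBG26,BGL25}.

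For the standard case $\ve_\pm=0$ and a formal parameter $q$, there is an earlier route through the twisted $q$-Yangians of \cite{MRS03}. Kolb identified these with quantum symmetric pair coideal subalgebras \cite[Sec.\,11.2]{Ko14}. Lu \cite{Lu23} matched their Gauss coordinates with the currents of \cite{LW21}, by verifying the current relations and using PBW bases and specialization at $q=1$.

\subsection{Goal \& Main results}
The goal of this note is a direct proof of \cite[Thm.\,4.13]{BG26}, restated below as Theorem~\ref{thm:main}. There are two steps.
\begin{enumerate}[label=(\alph*)]
\item \emph{Rigidity} (Proposition~\ref{prop:rigid}). Every normalized solution of the reflection equation over an algebra $A$ is the image of $\Kr(u)$ under a homomorphism $O_q\to A$. This homomorphism is read off from the coefficient of $u^{-1}$.
\item \emph{Dressing} (Proposition~\ref{prop:dress}). Dressing preserves normalized solutions, and it acts on the coefficient of $u^{-1}$ as the coaction acts on $W_0,W_1$.
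\end{enumerate}
By (a), the dressed scalar K-matrix is the image of $\Kr(u)$ under an embedding $O_q\to\Loop$. So $\Kr(u)$ satisfies the reflection equation, with no further computation. Three more applications of (a) give the presentation, the coaction and the counit.

We use three classical results: the relations of the Ding--Frenkel L-operators, the scalar solution of the reflection equation, and the triangular decomposition of $\Loop$. The first two concern objects that appear in the statement of the theorem. Everything else is proved here. We do not revisit the applications of the theorem given in \cite[Secs.\,5--7]{BG26}.

Several ingredients of the proof are not new. Dressing and the $q$-determinant are due to Sklyanin \cite{Sk88}. Studying a reflection algebra through its image in the loop algebra is the method of \cite{MRS03,Ko14}. The linear relations of Lemma~\ref{lem:lin} are, in other coordinates, the first three families of relations of $\mathcal A_q$. They appear as intertwining relations in \cite[Prop.\,4.2]{BS10}, where uniqueness of an intertwiner is also used. That $W_0,W_1$ generate a central reduction of $\mathcal A_q$ was shown in \cite{BB17}. Lemma~\ref{lem:det} is a form of Terwilliger's factorization formula \cite[Thm.\,10.1]{Ter21b}. Our contribution is to obtain the root vector recursions directly from the linear relations, and to use the resulting rigidity in place of the structure theory of $\mathcal A_q$ and $O_q$.

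\subsection{Text organization}
Section~\ref{sec:setup} introduces the algebras and the matrix $\Kr(u)$. Rigidity and dressing are proved in Section~\ref{sec:K}. Section~\ref{sec:main} contains the theorem and recovers the alternating presentation from it.

\smallskip
{\bf Notations.} Algebras are unital and over $\C$, and $q\in\C^*$ is not a root of unity. We write $[X,Y]_q=qXY-q^{-1}YX$ and
\[
\la=q-q^{-1},\qquad s=q+q^{-1},\qquad \rho=-\la^2s^2,\qquad z=u^{-2}.
\]
As in \cite{BG26}, the parameters are $\ve_\pm\in\C$ and $k_\pm\in\C^*$ with $k_+k_-=\rho/s^2=-\la^2$. We set $\nu=k_-/\la=-\la/k_+$. Rational functions of $u$ are expanded in $u^{-1}$, and homomorphisms act on matrices of series coefficientwise. For a $2\times2$ matrix $T$ we put $T_1=T\otimes1$ and $T_2=1\otimes T$. The basis of $\C^2\otimes\C^2$ is ordered $11,12,21,22$, and $E_{ij}$ are the matrix units.

\smallskip
{\bf AI disclosure.} This note was written by an AI system. No computer algebra was used.

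\section{The counital comodule algebra $(O_q,\delta_{O_q},\epsilon_{O_q})$}\label{sec:setup}

\subsection{The quantum loop algebra and its L-operators}
The algebra $H=\Loop$ is generated by $\te_i,\tf_i$ $(i=0,1)$ and $\kappa^{\pm1}$. With $\tk_1=\kappa^2=\tk_0^{-1}$, its relations are
\begin{gather*}
\kappa\te_1=q\te_1\kappa,\qquad \kappa\te_0=q^{-1}\te_0\kappa,\qquad
\kappa\tf_1=q^{-1}\tf_1\kappa,\qquad \kappa\tf_0=q\tf_0\kappa,\\
[\te_i,\tf_j]=\delta_{ij}(\tk_i-\tk_i^{-1})/\la,\qquad
\mathcal S(\te_i,\te_j)=\mathcal S(\tf_i,\tf_j)=0\quad(i\ne j),
\end{gather*}
where $\mathcal S(X,Y)=[X,[X,[X,Y]_q]_{q^{-1}}]$. By the triangular decomposition, the two relations $\mathcal S(\tf_i,\tf_j)=0$ are defining relations of the subalgebra generated by $\tf_0,\tf_1$. (See \cite[Thm.\,4.21]{Ja96}, whose proof applies to any symmetrizable Cartan matrix. The relation $\tk_0\tk_1=1$ affects only the Cartan factor.)

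The R-matrix is
\begin{equation}\label{eq:R}
R(u)=uQ+\la S-u^{-1}Q^{-1},\qquad Q=\diag(q,1,1,q),\qquad S=E_{12}\otimes E_{21}+E_{21}\otimes E_{12}.
\end{equation}
It is symmetric. It commutes with the flip, with $T\otimes T$ for diagonal $T$, and with $\sigma_1\otimes\sigma_1$, where $\sigma_1=E_{12}+E_{21}$. Moreover $R(q^{-1})=-\la\,\omega^{\top}\omega$ for the row vector $\omega=(0,1,-1,0)$. Multiplying on the left by $\omega$ shows that, for matrices $X,Y$ over any algebra,
\begin{equation}\label{eq:rank1}
R(q^{-1})X=YR(q^{-1})\quad\Longrightarrow\quad \omega X=\Gamma\,\omega\ \text{ for some element }\Gamma .
\end{equation}
In that case $(\omega X)_{11}=0$ and $(\omega X)_{12}=\Gamma$.

Let $\mathbf L^\pm(u)$, with entries in $H[[u^{\mp1}]]$, be the Ding--Frenkel L-operators in the conventions of \cite[Sec.\,4.1]{BG26}. We abbreviate $L(u)=\mathbf L^+(u)$ and $M(u)=\mathbf L^-(u^{-1})^{-1}$. Only the following properties are needed. The first is the Yang--Baxter algebra, and the other two are visible in the explicit Gauss factors.

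\begin{thm}[\cite{DF93}]\label{thm:DF}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R(u/v)\mathbf L_1^{i}(u)\mathbf L_2^{j}(v)=\mathbf L_2^{j}(v)\mathbf L_1^{i}(u)R(u/v)$ for $i,j\in\{+,-\}$.
\item The diagonal factor in the LDU decomposition of $\mathbf L^\pm(u)$ has the form $\diag\big(h^\pm(u),h^\pm(u/q)^{-1}\big)$.
\item The diagonal entries of $L(u)$ and $M(u)$ are even in $u$, the other entries are odd, and modulo $u^{-2}$
\[
L(u)\equiv\begin{pmatrix}\kappa&\la u^{-1}\te_0\kappa^{-1}\\ \la u^{-1}\te_1\kappa&\kappa^{-1}\end{pmatrix},\qquad
M(u)\equiv\begin{pmatrix}\kappa&\la u^{-1}\tf_1\kappa^{-1}\\ \la u^{-1}\tf_0\kappa&\kappa^{-1}\end{pmatrix}.
\]
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:LM}
For $T=L$ and for $T=M$,
\begin{equation}\label{eq:TT}
R(u/v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u/v),\qquad \omega\,T_1(u)T_2(qu)=\omega .
\end{equation}
Moreover,
\begin{equation}\label{eq:LRM}
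L_1(u)R(uv)M_2(v)=M_2(v)R(uv)L_1(u).
\end{equation}
\end{lem}
\begin{proof}
Let first $T=\mathbf L^\pm$, and let a prime denote the argument $qu$. By (i) at $v=qu$ and \eqref{eq:rank1}, we have $\omega T_1T_2'=\Gamma\omega$ with $T_{11}T'_{21}=T_{21}T'_{11}$ and $\Gamma=T_{11}T'_{22}-T_{21}T'_{12}$. Thus
\[
\Gamma=T_{11}\big(T'_{22}-T'_{21}(T'_{11})^{-1}T'_{12}\big)=1
\]
by (ii). So \eqref{eq:TT} holds for $\mathbf L^\pm$. It passes from $\mathbf L^-$ to $M$ on inverting the variables and the L-operators and flipping the two factors. Equation \eqref{eq:LRM} is (i) for $(i,j)=(+,-)$, with $v$ replaced by $v^{-1}$.
\end{proof}

\subsection{Coaction, counit and injection}
\begin{defn}
The algebra $O_q$ is generated by $W_0,W_1$, subject to the $q$-Dolan--Grady relations
\begin{equation}\label{eq:qDG}
\mathcal S(W_0,W_1)=\rho[W_0,W_1],\qquad \mathcal S(W_1,W_0)=\rho[W_1,W_0].
\end{equation}
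Its coaction $\delta_{O_q}\colon O_q\to O_q\otimes H$ and counit $\epsilon_{O_q}\colon O_q\to\C$ are the homomorphisms with
\begin{equation}\label{eq:delta}
\begin{aligned}
\delta_{O_q}(W_0)&=W_0\otimes\tk_1+1\otimes(k_+q\te_1\tk_1+k_-\tf_1),&\qquad \epsilon_{O_q}(W_0)&=\ve_+,\\
\delta_{O_q}(W_1)&=W_1\otimes\tk_0+1\otimes(k_-q\te_0\tk_0+k_+\tf_0),& \epsilon_{O_q}(W_1)&=\ve_-.
\end{aligned}
\end{equation}
We put $\iota_{O_q}=(\epsilon_{O_q}\otimes\id)\circ\delta_{O_q}\colon O_q\to H$.
\end{defn}

The existence of $\delta_{O_q}$ is known \cite{BB10}, and it will also come out of the proof of Theorem~\ref{thm:main}. The next lemma is known as well \cite{IT10,Ko14}. We include the usual argument by leading terms.

\begin{lem}\label{lem:inj}
The map $\iota_{O_q}$ is injective.
\end{lem}
\begin{proof}
Grade $H$ by $\deg\tf_i=1$, $\deg\kappa=0$ and $\deg\te_i=-1$. The terms of highest degree in $\iota_{O_q}(W_0)$ and $\iota_{O_q}(W_1)$ are $k_-\tf_1$ and $k_+\tf_0$. Write a nonzero element of the kernel as $P(W_0,W_1)$, with $P$ a noncommutative polynomial of least possible degree $n$. The degree $n$ part $P_n$ of $P$ satisfies $P_n(k_-\tf_1,k_+\tf_0)=0$. Since $\mathcal S$ is homogeneous in each variable, $P_n(X,Y)$ lies in the ideal generated by $\mathcal S(X,Y)$ and $\mathcal S(Y,X)$. By \eqref{eq:qDG}, $P_n(W_0,W_1)$ can then be rewritten in degree less than $n$, a contradiction.
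\end{proof}

\subsection{Root vectors and the matrix $\Kr(u)$}
We take the root vectors of \cite[Sec.\,3]{BK20} in their recursive form, as in \cite[Sec.\,4]{Ter21b}. The real root vectors $B_{n\delta+\alpha_1}=B_{-(n+1)\delta+\alpha_0}$, $n\in\mathbb Z$, are determined by $B_{\alpha_0}=W_0$, $B_{\alpha_1}=W_1$ and
\begin{equation}\label{eq:real}
\big[[W_0,W_1]_q,B_{n\delta+\alpha_1}\big]=\la^2s\,\big(B_{(n+1)\delta+\alpha_1}-B_{(n-1)\delta+\alpha_1}\big).
\end{equation}
Set $B^+(z)=\sum_{n\ge0}B_{n\delta+\alpha_1}z^n$ and $B^-(z)=\sum_{n\ge0}B_{n\delta+\alpha_0}z^n$. The imaginary root vectors are defined by
\begin{equation}\label{eq:imag}
B(z)=\sum_{n\ge0}B_{n\delta}z^n=-q^{-1}\Big(\la+z[W_0,B^+(z)]_q+\la z^2B^+(z)^2\Big).
\end{equation}
Introduce the scalar series
\[
F(u)=1+\frac{\ve_+^2+\ve_-^2+\ve_+\ve_-(u^2+u^{-2})}{(u^2-u^{-2})^2}=1+\ve_+\ve_-z+\cdots,
\]
which is written $\eta(z)^{-1}\eta(q^2z)^{-1}$ in \cite{BG26}. The auxiliary series $\bar B(z)=\sum_{n\ge0}\bar B_nz^n$ is defined by
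\begin{equation}\label{eq:Bbar}
\bar B(q^2z)\bar B(z)B(z)=-\frac{\rho^2}{q\la}F(u),\qquad \bar B_0=\rho/\la .
\end{equation}
In the coefficient of $z^n$, the elements $\bar B_n$ and $B_{n\delta}$ occur linearly, with nonzero scalar coefficients because $1+q^{2n}\neq0$. All other terms have lower indices. So \eqref{eq:Bbar} determines each of the series $B,\bar B$ from the other, over any algebra. Corollary~\ref{cor:alt} recovers the second description of $\bar B$ in \cite[Sec.\,3.3]{BG26}, by alternating generators.

\begin{defn}
The K-operator of root vectors type is
\begin{equation}\label{eq:Kr}
\Kr(u)=\sigma_1
\begin{pmatrix}1&0\\-\frac{k_+}{\la u}B^-(z)&1\end{pmatrix}
\begin{pmatrix}\frac{1}{k_+s}\bar B(z)&0\\0&\frac{\rho^2F(u)}{k_-s\la^2}\bar B(q^2z)^{-1}\end{pmatrix}
\begin{pmatrix}1&-\frac{k_+}{\la u}B^+(z)\\0&1\end{pmatrix}.
\end{equation}
\end{defn}

\section{Normalized solutions of the reflection equation}\label{sec:K}
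In this section $A$ is an arbitrary algebra. The reflection equation is
\begin{equation}\label{eq:RE}
R(u/v)K_1(u)R(uv)K_2(v)=K_2(v)R(uv)K_1(u)R(u/v).
\end{equation}

\subsection{Gauss coordinates}
Call a matrix $K(u)$ over $A$ \emph{admissible} if
\[
K(u)=s\begin{pmatrix}a&\nu^{-1}b\\ \nu c&d\end{pmatrix},\qquad
a,d\in u^{-1}A[[z]],\quad b\in-1+zA[[z]],\quad c\in1+zA[[z]].
\]
The coefficients $w_0,w_1$ of $u^{-1}$ in $a,d$ are its \emph{leading coefficients}. Since $c$ is invertible, there are unique series $x,y\in u^{-1}A[[z]]$ and $\theta\in1+zA[[z]]$ with
\begin{equation}\label{eq:gauss}
d=cx,\qquad a=yc,\qquad b=ycx-c\theta .
\end{equation}
Equivalently, $K(u)$ has the unique $\sigma_1$-twisted LDU decomposition
\begin{equation}\label{eq:LDU}
K(u)=\sigma_1\begin{pmatrix}1&0\\ \nu^{-1}y&1\end{pmatrix}
\begin{pmatrix}s\nu c&0\\0&-s\nu^{-1}c\theta\end{pmatrix}
\begin{pmatrix}1&\nu^{-1}x\\0&1\end{pmatrix}.
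\end{equation}

\begin{defn}
An admissible matrix is \emph{normalized} if
\begin{equation}\label{eq:norm}
c(u/q)\,c(u)\,\theta(u)=F(u).
\end{equation}
A \emph{normalized solution} is a normalized matrix that satisfies \eqref{eq:RE}.
\end{defn}

Comparing \eqref{eq:Kr} with \eqref{eq:LDU} and using \eqref{eq:Bbar}, we see that $\Kr(u)$ is the normalized matrix with
\begin{equation}\label{eq:coords}
x=u^{-1}B^+(z),\qquad y=u^{-1}B^-(z),\qquad \theta=-q\la^{-1}B(z),\qquad c=\la\rho^{-1}\bar B(z).
\end{equation}
Its leading coefficients are $W_0,W_1$.

A second example is
\begin{equation}\label{eq:Kscal}
K^{\epsilon}(u)=\frac{s}{u^2-u^{-2}}
\begin{pmatrix}u\ve_++u^{-1}\ve_-&k_+(u^2-u^{-2})/\la\\ k_-(u^2-u^{-2})/\la&u\ve_-+u^{-1}\ve_+\end{pmatrix}.
\end{equation}
This is a multiple of the classical scalar solution of \eqref{eq:RE} found in \cite{dVG94,GZ94}. It has $b=-1$, $c=1$ and $\theta=1+ad=F(u)$. So it is a normalized solution over $\C$, with leading coefficients $\ve_+,\ve_-$.

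In computations we use $\hK=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, so that $K=sT\hK T^{-1}$ with $T=\diag(1,\nu)$. Since $R$ commutes with $T_1T_2$,
\begin{equation}\label{eq:gauge}
K_1(u)R(uv)K_2(v)=s^2\,T_1T_2\,\hK_1(u)R(uv)\hK_2(v)\,(T_1T_2)^{-1}.
\end{equation}
Hence $K$ satisfies \eqref{eq:RE} if and only if $\hK$ does.

\subsection{The linear relations}
For an admissible matrix, put
\[
r=b+c,\qquad p_0=\la(ua-u^{-1}d),\qquad p_1=\la(ud-u^{-1}a),\qquad g=[w_0,w_1]_q .
\]
By the \emph{mirror} we mean the replacement of $(A;a,b,c,d)$ by $(A^{\rm op};d,b,c,a)$. It exchanges $w_0\leftrightarrow w_1$, $p_0\leftrightarrow p_1$ and $x\leftrightarrow y$, and it fixes $c,r,g$. It sends $\hK$ to $\sigma_1\hK^\top\sigma_1$. It preserves \eqref{eq:RE}, because $R$ is symmetric and commutes with $\sigma_1\otimes\sigma_1$.

\begin{lem}\label{lem:lin}
An admissible solution of \eqref{eq:RE} satisfies the linear relations
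\begin{align}
[w_0,a]&=\la q^{-1}u^{-1}r,& [w_0,d]&=-\la qu\,r,& [c,w_0]_q&=p_0=-[w_0,b]_q,\label{eq:lin0}\\
[d,w_1]&=\la q^{-1}u^{-1}r,& [a,w_1]&=-\la qu\,r,& [w_1,c]_q&=p_1=-[b,w_1]_q.\label{eq:lin1}
\end{align}
\end{lem}
\begin{proof}
Let $J=E_{21}-E_{12}$ and $V=\diag(w_0,w_1)$. Modulo $v^{-2}$,
\[
-\tfrac uv R(u/v)\equiv Q^{-1}-\la uv^{-1}S,\qquad
\tfrac1{uv}R(uv)\equiv Q+\la u^{-1}v^{-1}S,\qquad \hK(v)\equiv J+v^{-1}V .
\]
Substitute these in the reflection equation for $\hK$. The coefficient of $v^{-1}$ is
\[
Q^{-1}\hK_1QV_2-V_2Q\hK_1Q^{-1}
=\la u\big(S\hK_1QJ_2-J_2Q\hK_1S\big)+\la u^{-1}\big(J_2S\hK_1Q^{-1}-Q^{-1}\hK_1SJ_2\big).
\]
Its $(1,1)$ block with respect to the second tensor factor reads
\[
\begin{pmatrix}[a,w_0]&-[w_0,b]_q\\ [c,w_0]_q&[d,w_0]\end{pmatrix}
=\la u\begin{pmatrix}0&a\\a&qr\end{pmatrix}-\la u^{-1}\begin{pmatrix}q^{-1}r&d\\d&0\end{pmatrix}.
\]
This is \eqref{eq:lin0}, and \eqref{eq:lin1} is its mirror image.
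\end{proof}

\subsection{Rigidity}
\begin{prop}\label{prop:rigid}
Let $K(u)$ be a normalized matrix over $A$ that satisfies \eqref{eq:lin0} and \eqref{eq:lin1}, for instance a normalized solution. Then $W_0\mapsto w_0$, $W_1\mapsto w_1$ defines a homomorphism $\varphi\colon O_q\to A$, and $K(u)=\varphi(\Kr(u))$.
\end{prop}
\begin{proof}
\emph{Step 1: the imaginary root vectors.} Multiply $[c,w_0]_q=p_0$ on the right by $x$:
\[
qcw_0x-q^{-1}w_0d=\la u\,ax-\la u^{-1}cx^2 .
\]
By \eqref{eq:lin0} and \eqref{eq:gauss}, $w_0d=cxw_0-\la qu(ax-c\theta+c)$. After this substitution the terms $\la u\,ax$ cancel, and $c$ factors out on the left. What remains is
\begin{equation}\label{eq:theta}
\la\theta=\la+u^{-1}[w_0,x]_q+\la u^{-2}x^2 .
\end{equation}

\emph{Step 2: the $q$-Dolan--Grady relations.} Write $c=1+c_1z+\cdots$ and $ua=w_0+a_1z+\cdots$. By \eqref{eq:theta}, $\theta=1+\la^{-1}gz+\cdots$. So the coefficient of $z$ in \eqref{eq:norm} gives
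\begin{equation}\label{eq:c1}
qs\la\,c_1=\la\ve_+\ve_--g .
\end{equation}
The coefficient of $z$ in $[c,w_0]_q=p_0$ gives $[c_1,w_0]_q=\la(a_1-w_1)$. Together these yield
\[
\la^2s\,(qa_1+q^{-1}w_1)=\la^2\ve_+\ve_-w_0+[w_0,g]_{q^{-1}}-\rho w_1 .
\]
By \eqref{eq:lin0}, $w_0$ commutes with $qua+q^{-1}u^{-1}d$, whose coefficient of $z$ is $qa_1+q^{-1}w_1$. Taking the commutator of $w_0$ with the last display, we get $\mathcal S(w_0,w_1)=\rho[w_0,w_1]$. The mirror preserves \eqref{eq:c1}, so it gives the second relation in \eqref{eq:qDG}. Thus $\varphi$ exists.

\emph{Step 3: the real root vectors.} In any algebra, the cyclic sum of $[[X,Y]_q,Z]$ vanishes. Hence
\[
[g,c]=[w_0,p_1]+[w_1,p_0]=0,
\]
because the linear relations give $[w_1,p_0]=\la^2(qu^2+q^{-1}u^{-2})r=-[w_0,p_1]$. Next, by the Leibniz rule,
\[
[g,d]=[[w_0,d],w_1]_q+[w_0,[w_1,d]]_q=-\la qu\,[r,w_1]_q-\la q^{-1}u^{-1}[w_0,r]_q .
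\]
The last relations in \eqref{eq:lin0} and \eqref{eq:lin1} eliminate $b$. They also give $w_0c=q^2cw_0-qp_0$ and $w_1c=q^{-2}cw_1+q^{-1}p_1$. Therefore
\[
[w_0,r]_q=qs(\la cw_0-p_0),\qquad [r,w_1]_q=q^{-1}s(\la cw_1-p_1).
\]
Now $up_1+u^{-1}p_0=\la(u^2-u^{-2})cx$ and $[g,d]=c[g,x]$. Cancelling $c$, we obtain
\[
[g,x]=\la^2s\big((u^2-u^{-2})x-uw_1-u^{-1}w_0\big).
\]
Write $x=\sum_{n\ge0}x_nu^{-2n-1}$ and $y=\sum_{n\ge0}x_{-n-1}u^{-2n-1}$, so that $x_0=w_1$ and $x_{-1}=w_0$. The last display says that
\[
[g,x_n]=\la^2s\,(x_{n+1}-x_{n-1})
\]
for $n\ge0$, and its mirror image says the same for $n<0$. This is the recursion \eqref{eq:real}.

It follows that $x=u^{-1}\varphi(B^+(z))$ and $y=u^{-1}\varphi(B^-(z))$. Then \eqref{eq:theta} and \eqref{eq:imag} give $\theta=-q\la^{-1}\varphi(B(z))$. Finally, \eqref{eq:norm} determines $c$ from $\theta$, so $c=\la\rho^{-1}\varphi(\bar B(z))$. By \eqref{eq:coords}, $K(u)=\varphi(\Kr(u))$.
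\end{proof}

\subsection{The $q$-determinant and dressing}
\begin{lem}\label{lem:det}
An admissible solution of \eqref{eq:RE} satisfies
\[
\omega\,K_1(u)R(qu^2)K_2(qu)=\Gamma(u)\,\omega,\qquad
\Gamma(u)=s^2(q^2u^2-q^{-2}u^{-2})\,c(u)c(qu)\theta(qu).
\]
In particular, it is normalized if and only if $\Gamma(u)=s^2(q^2u^2-q^{-2}u^{-2})F(qu)$.
\end{lem}
\begin{proof}
Put $X=\hK_1(u)R(qu^2)\hK_2(qu)$, $\alpha=q^2u^2-q^{-2}u^{-2}$ and $\beta=qu^2-q^{-1}u^{-2}$. Let a prime denote the argument $qu$. Multiplying out,
\[
(\omega X)_{11}=(\beta a-\la d)c'-\alpha ca',\qquad (\omega X)_{12}=(\beta a-\la d)d'-\alpha cb'.
\]
By \eqref{eq:RE} at $v=qu$ and \eqref{eq:rank1}, $\omega X$ is a multiple of $\omega$. So the first expression vanishes, that is, $\beta a-\la d=\alpha cy'$. The second is then $\alpha c(y'd'-b')=\alpha cc'\theta'$. We return to $K$ by \eqref{eq:gauge} and $\omega T_1T_2=\nu\omega$.
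\end{proof}

For a matrix $K(u)$ over $A$, let $K^{\rm dr}(u)=M(u)K(u)L(u)$, computed over $A\otimes H$. Its entries are $\sum_{k,\ell}K_{k\ell}\otimes M_{ik}L_{\ell j}$.

\begin{prop}\label{prop:dress}
If $K(u)$ is a normalized solution with leading coefficients $w_0,w_1$, then $K^{\rm dr}(u)$ is a normalized solution with leading coefficients
\[
w_0\otimes\tk_1+1\otimes(k_+q\te_1\tk_1+k_-\tf_1),\qquad
w_1\otimes\tk_0+1\otimes(k_-q\te_0\tk_0+k_+\tf_0).
\]
\end{prop}
\begin{proof}
Modulo $u^{-2}$, we have $K(u)\equiv s\left(\begin{smallmatrix}u^{-1}w_0&k_+/\la\\ k_-/\la&u^{-1}w_1\end{smallmatrix}\right)$. Multiplying by the matrices in Theorem~\ref{thm:DF}(iii) shows that $K^{\rm dr}$ is admissible and has the stated leading coefficients.

The rest is Sklyanin's argument. Let index $1$ carry the argument $u$ and index $2$ the argument $v$. The entries of $K$ commute with those of $L$ and $M$, so \eqref{eq:LRM} and its flip give
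\[
K^{\rm dr}_1R(uv)K^{\rm dr}_2=M_1M_2\,\big(K_1R(uv)K_2\big)\,L_1L_2,\qquad
K^{\rm dr}_2R(uv)K^{\rm dr}_1=M_2M_1\,\big(K_2R(uv)K_1\big)\,L_2L_1 .
\]
By \eqref{eq:TT} and \eqref{eq:RE}, moving $R(u/v)$ from left to right through the first product turns it into the second. So $K^{\rm dr}$ satisfies \eqref{eq:RE}. Now set $v=qu$ in the first product and multiply on the left by $\omega$. By \eqref{eq:TT}, the scalar series $\Gamma(u)$ is the same for $K^{\rm dr}$ as for $K$. Hence $K^{\rm dr}$ is normalized, by Lemma~\ref{lem:det}.
\end{proof}

\section{The FRT type presentation of $(O_q,\delta_{O_q},\epsilon_{O_q})$}\label{sec:main}

\subsection{The theorem}
Let $\mathcal R$ be the algebra with generators $B_{n\delta+\alpha_0},B_{n\delta+\alpha_1},\bar B_{n+1}$ $(n\ge0)$, now regarded as symbols, whose only relations are the reflection equation \eqref{eq:RE} for the matrix \eqref{eq:Kr}. By the comment after \eqref{eq:Bbar}, one may equally use the $B_{(n+1)\delta}$ in place of the $\bar B_{n+1}$.

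\begin{thm}[{\cite[Thm.\,4.13]{BG26}}]\label{thm:main}
Let $q$ be not a root of unity, let $k_+k_-=-\la^2$, and let $\ve_\pm\in\C$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The matrix $\Kr(u)$ satisfies the reflection equation \eqref{eq:RE}, and this equation gives defining relations of $O_q$. That is, sending each generator to the element of the same name is an isomorphism $\mathcal R\to O_q$.
\item The $\sigma_1$-twisted LDU decomposition \eqref{eq:Kr} is unique.
\item The coaction is given by
\[
\delta_{O_q}\big(\Kr(u)_{ij}\big)=\sum_{k,\ell}\Kr(u)_{k\ell}\otimes\big(\mathbf L^-(u^{-1})^{-1}\big)_{ik}\,\mathbf L^+(u)_{\ell j}.
\]
\item The counit is given by $\epsilon_{O_q}(\Kr(u))=K^\epsilon(u)$, the scalar K-matrix \eqref{eq:Kscal}.
\end{enumerate}
\end{thm}
\begin{proof}
Part (ii) is the uniqueness in \eqref{eq:LDU}. Part (iv) is Proposition~\ref{prop:rigid} applied to $K^\epsilon(u)$, whose leading coefficients are $\ve_+,\ve_-$.

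(i) By Proposition~\ref{prop:dress}, $M(u)K^\epsilon(u)L(u)$ is a normalized solution over $H$ with leading coefficients $\iota_{O_q}(W_0)$, $\iota_{O_q}(W_1)$. Proposition~\ref{prop:rigid} gives
\[
\iota_{O_q}(\Kr(u))=M(u)K^\epsilon(u)L(u).
\]
Since $\iota_{O_q}$ is injective, $\Kr(u)$ satisfies \eqref{eq:RE}. So the natural homomorphism $\pi\colon\mathcal R\to O_q$ exists.

The defining matrix $K^{\mathcal R}(u)$ of $\mathcal R$ is a normalized solution by construction. Proposition~\ref{prop:rigid} gives $\varphi\colon O_q\to\mathcal R$ with $\varphi(\Kr(u))=K^{\mathcal R}(u)$, and we have $\pi(K^{\mathcal R}(u))=\Kr(u)$. The coefficients of the Gauss coordinates of these matrices generate the respective algebras. Hence $\pi$ and $\varphi$ are mutually inverse.

(iii) By (i), $\Kr(u)$ is a normalized solution. By Proposition~\ref{prop:dress}, so is its dressing, with leading coefficients $\delta_{O_q}(W_0)$, $\delta_{O_q}(W_1)$. By Proposition~\ref{prop:rigid}, this dressing equals $\delta_{O_q}(\Kr(u))$.
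\end{proof}

\begin{rem}
Proposition~\ref{prop:rigid} uses only the linear relations. So the same proof shows that (i) remains true when \eqref{eq:RE} is replaced by \eqref{eq:lin0} and \eqref{eq:lin1}. This is similar in spirit to Terwilliger's compact presentation of $\mathcal A_q$ \cite{Ter21c}.
\end{rem}

\subsection{The alternating presentation}
We finish by matching $\Kr(u)$ with the alternating generators. Let $U=(qu^2+q^{-1}u^{-2})/s$. In its R-matrix presentation \cite{BS10}, the algebra $\mathcal A_q$ is generated by the coefficients of four power series $W_\pm(u),G_\pm(u)$ in $U^{-1}$ without constant term. Its relations are \eqref{eq:RE} for
\begin{equation}\label{eq:Ka}
\mathcal K(u)=\begin{pmatrix}
quW_+(u)-q^{-1}u^{-1}W_-(u)&\frac{1}{k_-s}\big(G_+(u)+\rho/\la\big)\\[2pt]
\frac{1}{k_+s}\big(G_-(u)+\rho/\la\big)&quW_-(u)-q^{-1}u^{-1}W_+(u)
\end{pmatrix}.
\end{equation}
The central reduction used in \cite{BG26} is the quotient of $\mathcal A_q$ by $\Gamma(u)=s^2(q^2u^2-q^{-2}u^{-2})F(qu)$.

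\begin{cor}\label{cor:alt}
This quotient is isomorphic to $O_q$, by an isomorphism taking $\mathcal K(u)$ to $\Kr(u)$. In particular, $\bar B(u^{-2})=G_-(u)+\rho/\la$.
\end{cor}
\begin{proof}
Since $U^{-1}=q^{-1}sz+\cdots$, power series in $U^{-1}$ and in $z$ are the same thing. The diagonal entries of \eqref{eq:Ka} can be solved for $W_\pm(u)$. Hence the admissible matrices are exactly the matrices of the form \eqref{eq:Ka}, and they are so in a unique way. By Theorem~\ref{thm:main}(i) and Lemma~\ref{lem:det}, $\mathcal K(u)\mapsto\Kr(u)$ therefore defines a homomorphism from the quotient to $O_q$. In the quotient, $\mathcal K(u)$ is a normalized solution by Lemma~\ref{lem:det}, so Proposition~\ref{prop:rigid} provides the inverse. The last claim follows from the $(2,1)$ entries.
\end{proof}

\begin{thebibliography}{MRS03}

\bibitem[BB10]{BB10} P. Baseilhac and S. Belliard, \emph{Generalized $q$-Onsager algebras and boundary affine Toda field theories}, Lett. Math. Phys. \textbf{93} (2010), 213--228.

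\bibitem[BB17]{BB17} P. Baseilhac and S. Belliard, \emph{An attractive basis for the $q$-Onsager algebra}, arXiv:1704.02950.

\bibitem[BG26]{BG26} P. Baseilhac and A.M. Gainutdinov, \emph{FRT presentation of the $q$-Onsager comodule algebra and refined $q$-characters}, arXiv:2611.12874.

\bibitem[BGL25]{BGL25} P. Baseilhac, A.M. Gainutdinov and G. Lemarthe, \emph{Universal TT- and TQ-relations via centrally extended $q$-Onsager algebra}, preprint (2025).

\bibitem[BK20]{BK20} P. Baseilhac and S. Kolb, \emph{Braid group action and root vectors for the $q$-Onsager algebra}, Transform. Groups \textbf{25} (2020), 363--389; arXiv:1706.08747.

\bibitem[BS10]{BS10} P. Baseilhac and K. Shigechi, \emph{A new current algebra and the reflection equation}, Lett. Math. Phys. \textbf{92} (2010), 47--65; arXiv:0906.1482.

\bibitem[dVG94]{dVG94} H.J. de Vega and A. Gonz\'alez-Ruiz, \emph{Boundary K-matrices for the XYZ, XXZ and XXX spin chains}, J. Phys. A \textbf{27} (1994), 6129--6137.

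\bibitem[DF93]{DF93} J. Ding and I.B. Frenkel, \emph{Isomorphism of two realizations of quantum affine algebra $U_q(\widehat{\mathfrak{gl}(n)})$}, Comm. Math. Phys. \textbf{156} (1993), 277--300.

\bibitem[GZ94]{GZ94} S. Ghoshal and A.B. Zamolodchikov, \emph{Boundary S matrix and boundary state in two-dimensional integrable quantum field theory}, Int. J. Mod. Phys. A \textbf{9} (1994), 3841--3885.

\bibitem[IT10]{IT10} T. Ito and P. Terwilliger, \emph{The augmented tridiagonal algebra}, Kyushu J. Math. \textbf{64} (2010), 81--144.

\bibitem[Ja96]{Ja96} J.C. Jantzen, \emph{Lectures on quantum groups}, Grad. Stud. Math. \textbf{6}, Amer. Math. Soc., 1996.

\bibitem[Ko14]{Ko14} S. Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. \textbf{267} (2014), 395--469; arXiv:1207.6036.

\bibitem[LBG26]{LBG26} G. Lemarthe, P. Baseilhac and A.M. Gainutdinov, \emph{Fused K-operators and the $q$-Onsager algebra}, SIGMA \textbf{22} (2026), 026; arXiv:2301.00781.

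\bibitem[Lu23]{Lu23} K. Lu, \emph{Isomorphism between twisted $q$-Yangians and affine $\imath$quantum groups: type AI}, arXiv:2308.12484.

\bibitem[LW21]{LW21} M. Lu and W. Wang, \emph{A Drinfeld type presentation of affine $\imath$quantum groups I: split ADE type}, Adv. Math. \textbf{393} (2021), 108111.

\bibitem[MRS03]{MRS03} A.I. Molev, E. Ragoucy and P. Sorba, \emph{Coideal subalgebras in quantum affine algebras}, Rev. Math. Phys. \textbf{15} (2003), 789--822; arXiv:math/0208140.

\bibitem[Sk88]{Sk88} E.K. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988), 2375--2389.

\bibitem[Ter21a]{Ter21a} P. Terwilliger, \emph{The alternating central extension of the $q$-Onsager algebra}, arXiv:2103.03028.

\bibitem[Ter21b]{Ter21b} P. Terwilliger, \emph{The $q$-Onsager algebra and its alternating central extension}, arXiv:2106.14041.

\bibitem[Ter21c]{Ter21c} P. Terwilliger, \emph{The compact presentation for the alternating central extension of the $q$-Onsager algebra}, arXiv:2103.11229.

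\end{thebibliography}

\end{document}
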